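\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acts}{\curvearrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On time changes and shears of Borel flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  K.~Slutsky proved that an orbit equivalence between cocompact cross sections of free Borel
  \( \R^{d} \)-flows, \( d \ge 2 \), extends to a time change equivalence outside of a compressible
  set.  We give a short proof, in which the extension is a composition of two stretches and two
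  shears.  The resulting map is a diffeomorphism on every orbit, and no exceptional set is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

By a \emph{flow} we mean a Borel action \( (x,r) \mapsto x + r \) of \( \R^{d} \) on a standard
Borel space \( X \).  All flows in this paper are free, and \( d \ge 2 \) unless stated otherwise.
We write \( \E_{X} \) for the orbit equivalence relation, \( [x] \) for the orbit of \( x \), and
\( \rho(x,y) \) for the vector that takes \( x \) to \( y \in [x] \).  The map
\( \rho = (\rho_{1}, \ldots, \rho_{d}) : \E_{X} \to \R^{d} \) is a Borel \emph{cocycle}:
\( \rho(x,z) = \rho(x,y) + \rho(y,z) \).  It makes each orbit an affine space, so one can speak of
segments and bounded sets within an orbit.

A \emph{cross section} is a Borel set \( \cC \subseteq X \) which meets all orbits and for which the
vectors \( \rho(c,c') \) between distinct equivalent points of \( \cC \) are bounded away from zero.
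It is \emph{cocompact} if its translates by some compact set cover \( X \).  An \emph{orbit
  equivalence}, between flows or between cross sections, is a Borel isomorphism of the
corresponding equivalence relations.  A flow is \emph{smooth} if \( \E_{X} \) is Borel reducible to
equality of reals.  An invariant Borel set is \emph{compressible} if it carries no invariant
probability measure; complements of such sets are called \emph{cocompressible}.

\begin{definition}
  An orbit equivalence \( \psi : X_{1} \to X_{2} \) is a \emph{time change equivalence} if all the
  maps
  \[ r \mapsto \rho\bigl(\psi(x), \psi(x + r)\bigr), \qquad x \in X_{1}, \]
  are homeomorphisms of \( \R^{d} \).  If they are orientation preserving
  \( C^{\infty} \)-diffeomorphisms, we call \( \psi \) a \emph{\( C^{\infty} \) time change
    equivalence}.
\end{definition}

In ergodic theory, D.~Rudolph \cite{Rudolph} showed that this notion does not distinguish between
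free ergodic probability measure preserving flows when \( d \ge 2 \), and J.~Feldman \cite{Feldman}
treated flows with a quasi-invariant measure.  In the Borel setting, B.~Miller and C.~Rosendal
\cite{MR} proved that non smooth free \( \R \)-flows form a single time change equivalence class,
and asked about higher dimensions.  The main theorem of \cite{S19} addresses their question.

\begin{theorem}[K.~Slutsky]
  \label{thm:slutsky}
  Suppose that \( \cD_{1} \) and \( \cD_{2} \) are cocompact cross sections of non smooth free flows
  \( \R^{d} \acts X_{1} \) and \( \R^{d} \acts X_{2} \), \( d \ge 2 \), and that
  \( \zeta : \cD_{1} \to \cD_{2} \) is an orbit equivalence.  Then some time change equivalence
  \( \psi : Z_{1} \to Z_{2} \) between cocompressible invariant Borel sets
  \( Z_{i} \subseteq X_{i} \) agrees with \( \zeta \) on \( \cD_{1} \cap Z_{1} \).
\end{theorem}

Its proof is a back-and-forth construction modeled on Feldman's.  It uses rational grids, a Rokhlin
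lemma that is uniform over all invariant measures, the ergodic decomposition, and an extension
theorem for diffeomorphisms between disks.  Later Slutsky \cite{S21} answered the question of Miller
and Rosendal completely.  That argument exhausts orbits by nested smooth disks (see also \cite{SSW})
and extends diffeomorphisms from one level of disks to the next, so as to reduce the problem to the
one dimensional theorem of \cite{MR}.

\subsection{Main results}
\label{sec:main-results}

We prove Theorem \ref{thm:slutsky} without any of these tools.  The argument allows one to take
\( Z_{i} = X_{i} \), and two of the hypotheses turn out to be unnecessary.

\begin{theorem}[see Theorem \ref{thm:extension}]
  \label{thm:main}
  Every orbit equivalence between cross sections of free Borel \( \R^{d} \)-flows, \( d \ge 2 \),
  extends to a \( C^{\infty} \) time change equivalence between the flows.
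\end{theorem}

Here is the idea for \( d = 2 \).  Suppose that on each orbit the points of \( \cD_{1} \) have well
separated first coordinates, and the points of \( \cD_{2} \) have well separated second coordinates.
A vertical shear can then give every \( c \in \cD_{1} \) the second coordinate of \( \zeta(c) \),
after which a horizontal shear gives it the first one (Section \ref{sec:shears}).  So it is enough
to deal with one flow at a time, and to separate the first coordinates of its cross section.  For
this we order each orbit so that horizontal lines are increasing and order intervals are bounded
(Section \ref{sec:orders}).  The new first coordinate is the old one plus a mollified weighted count
of the points of the cross section passed in this order (Section \ref{sec:stretch}).

Together with the Dougherty--Jackson--Kechris theorem, Theorem \ref{thm:main} recovers the result of
\cite{S21}, and with it the version up to compressible sets stated in \cite{S19}.

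\begin{theorem}[see Theorem \ref{thm:all-equivalent}]
  Any two non smooth free Borel \( \R^{d} \)-flows, \( d \ge 2 \), are \( C^{\infty} \) time change
  equivalent.
\end{theorem}

Several ideas are borrowed.  Extending a map by two shears is V.~Klee's trick \cite{Klee}, which
J.-P.~Rosay and W.~Rudin \cite{RR} used for discrete subsets of \( \mathbb{C}^{n} \).  Bringing each
flow separately into an essentially one dimensional form is the strategy of \cite{S21}.  Lemma
\ref{lem:markers} and its proof adapt an argument of C.~Boykin and S.~Jackson \cite{BJ}, which also
underlies the nested regions of \cite{MU, S21, SSW}.  Ordering an orbit lexicographically along
increasing partitions is standard for hyperfinite relations (see \cite[Section 5]{DJK}).  What we add
is a way of making such an order increase along horizontal lines, and the observation that a single
convolution then replaces the inductive extension of diffeomorphisms.

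The proof of Theorem \ref{thm:main} relies on the following standard facts.
\begin{enumerate}[(F1)]
\item For a cross section \( \cC \) there are Borel maps \( c_{k} : X \to \cC \) such that
  \( \cC \cap [x] = \{ c_{k}(x) : k \in \mathbb{N} \} \) for all \( x \) (Luzin--Novikov, see
  \cite[18.10]{Kechris}).  Thus quantifiers, infima, and sums over \( \cC \cap [x] \) preserve
  Borelness.
\item A locally finite Borel graph has a Borel maximal independent set \cite[Section 4]{KST}.
\item Every flow has a cocompact cross section (Kechris and Conley, see \cite[Section 2]{S17}).  In
  the setting of Theorem \ref{thm:slutsky} this is part of the hypothesis.
\end{enumerate}

\section{Ordering the Orbits}
\label{sec:orders}

Fix a free flow \( \R^{d} \acts X \).  Vectors are written as
\( r = (r_{1}, r') \in \R \times \R^{d-1} \), \( e_{1} = (1,0) \), and \( |\cdot| \) is the
\( \ell^{1} \)-norm.  Set
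\[ M = 6d, \qquad A(r_{1}, r') = (M r_{1}, M^{2} r'), \qquad
  \delta_{n}(x,y) = \bigl| A^{-n} \rho(x,y) \bigr|, \]
with \( \delta_{n}(x,y) = \infty \) for points in different orbits.  Each \( \delta_{n} \) is a
metric on every orbit, and \( \delta_{n+1} \le \delta_{n}/M \).

\begin{lemma}
  \label{lem:markers}
  There are cross sections \( \cC_{n} \), \( n \ge 1 \), such that \( \delta_{n}(c,c') > 4 \) for
  distinct \( c, c' \in \cC_{n} \), and \( \liminf_{n} \delta_{n}(x, \cC_{n}) < 1/2 \) for all
  \( x \in X \).
\end{lemma}

\begin{proof}
  Take a cocompact cross section.  By (F2) it has a Borel subset \( \cB_{n} \) that is maximal among
  subsets whose points are at \( \delta_{n} \)-distance more than \( 4 \) from each other.  By
  maximality and cocompactness, \( \delta_{n}(x, \cB_{n}) \) is bounded uniformly in \( n \).  Any
  \( x \) can therefore be written as \( x = b_{n} + A^{n}u_{n} \), where \( b_{n} \in \cB_{n} \) and
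  the sequence \( (u_{n}) \) is bounded.  If \( u \in \mathbb{Q}^{d} \) is close enough to a limit
  point of this sequence, then \( x \) belongs to
  \[ X_{u} = \bigl\{ y \in X : \liminf_{n} \delta_{n}(y, \cB_{n} + A^{n}u) < 1/2 \bigr\}. \]
  So the Borel sets \( X_{u} \), \( u \in \mathbb{Q}^{d} \), cover \( X \).  They are invariant,
  because \( \delta_{n}(y,z) \to 0 \) for \( z \in [y] \).  Partition \( X \) into invariant Borel
  sets \( Y_{u} \subseteq X_{u} \), and let \( \cC_{n} \) coincide with \( \cB_{n} + A^{n}u \) on
  \( Y_{u} \).
\end{proof}

We are going to collapse the unit \( \delta_{n} \)-balls around the points of \( \cC_{n} \), one
scale after another.  To keep track of what happens to horizontal lines we use the convex cones
\[ K = \{ v : 2|v'| \le v_{1} \}, \qquad A^{n}K = \{ v : 2|v'| \le M^{n} v_{1} \}. \]
They increase with \( n \), and all their nonzero elements have positive first coordinate.

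\begin{lemma}
  \label{lem:collapse}
  There is a continuous map \( p : \R^{d} \to \R^{d} \) such that
  \begin{enumerate}[(a)]
  \item \( p(r) = 0 \) if \( |r| \le 1 \), \( p(r) = r \) if \( |r| \ge 2 \), and
    \( |p(r) - r| \le 2 \) for all \( r \);
  \item for \( a \in \R^{d} \) and \( v \in K \), the path \( t \mapsto p(a + tv) \) is piecewise
    affine, with velocities in \( AK \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  Truncate all coordinates at the level \( N(r) = 2\max\{|r| - 1, 0\} \):
  \[ p(r)_{j} = \sgn(r_{j}) \min\{ |r_{j}|, N(r) \}. \]
  Item (a) holds since \( N(r) \ge |r| \) for \( |r| \ge 2 \), and \( |p(r) - r| \le |r| \) for all
  \( r \).

  In (b) we may assume that \( v_{1} = 1 \), so \( |v'| \le 1/2 \).  Put \( r = a + tv \), and cut
  the line into finitely many intervals, inside each of which \( |r| - 1 \), all \( r_{j} \), and all
  \( |r_{j}| - N(r) \) have constant sign (possibly zero).  The path is affine on each interval; let
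  \( w \) be its velocity.  If \( |r| \le 1 \) there, then \( w = 0 \).  Otherwise the derivative
  \( \dot{N} = 2\sum_{j} \sgn(r_{j}) v_{j} \) satisfies
  \[ |\dot{N}| \le 3 \qquad \textrm{and} \qquad \sgn(r_{1}) \dot{N} \ge 2(1 - |v'|) \ge 1. \]
  Each \( w_{j} \) equals \( v_{j} \) or \( \sgn(r_{j})\dot{N} \).  Hence \( w_{1} \ge 1 \) and
  \( 2|w'| \le 6(d-1) \le Mw_{1} \).
\end{proof}

For a total preorder \( \preceq \), we write \( x \sim y \) if \( x \preceq y \preceq x \), and
\( x \prec y \) if \( y \not\preceq x \).  A set \( I \) is an \emph{order interval} if
\( x \preceq z \preceq y \) and \( x, y \in I \) imply \( z \in I \).

\begin{proposition}
  \label{prop:order}
  Let \( \cD \) be a cross section with \( \delta_{0}(c,c') > 4 \) for distinct \( c, c' \in \cD \).
  There is a Borel relation \( {\preceq} \subseteq \E_{X} \), which is a total preorder on each
  orbit, such that
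  \begin{enumerate}[(i)]
  \item \( x \preceq x + te_{1} \) for all \( x \in X \) and \( t \ge 0 \);
  \item every bounded subset of an orbit is contained in a bounded order interval;
  \item \( c + r \sim c \) for \( c \in \cD \) and \( |r| \le 1 \), while \( c \not\sim c' \) for
    distinct \( c, c' \in \cD \).
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take \( \cC_{n} \), \( n \ge 1 \), from Lemma \ref{lem:markers}, and let \( \cC_{0} = \cD \).  The
  closed \( \delta_{n} \)-balls of radius \( 2 \) around points of \( \cC_{n} \) are disjoint.  Let
  \( p_{n} : X \to X \) be the identity outside of these balls, and
  \[ p_{n}(c + A^{n}r) = c + A^{n}p(r) \qquad \textrm{for } c \in \cC_{n},\ |r| \le 2. \]
  The maps \( P_{n} = p_{n} \circ \cdots \circ p_{0} \) are Borel.  Since
  \( \delta_{k}(y, p_{k}y) \le 2 \) for all \( y \) and \( k \), we have
  \[ \delta_{n}(y, P_{n-1}y) \le \sum_{k < n} 2M^{k-n} < \frac{2}{M-1} < \frac{1}{4}
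    \qquad \textrm{for all } y \in X,\ n \ge 1. \]
  In particular, the fibers of each \( P_{n} \) are bounded subsets of orbits.  Conversely,
  \emph{every bounded set \( B \subseteq [x] \) lies in a fiber of \( P_{n} \) for all large
    \( n \)}.  Indeed, by Lemma \ref{lem:markers} there are \( n \ge 1 \) and \( c \in \cC_{n} \)
  such that \( \delta_{n}(x,c) < 1/2 \) and \( \delta_{n}(x,y) < 1/4 \) for all \( y \in B \).  Then
  \( \delta_{n}(c, P_{n-1}y) < 1 \), and so \( P_{n}y = c \), for all \( y \in B \).  The subsequent
  maps \( P_{m} \) are constant on \( B \) as well.

  It follows that for \( y \in [x] \) the sequence
  \[ \sigma(x,y) = \bigl( \rho(P_{n}x, P_{n}y) \bigr)_{n \ge 0} \]
  is eventually zero.  Call such a sequence \emph{positive} if it has a nonzero term, and the first
  nonzero coordinate of its last nonzero term is positive.  This makes \( \bigoplus_{n} \R^{d} \) a
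  linearly ordered group.  Set \( x \preceq y \) if \( \sigma(x,y) \ge 0 \).  Since \( \sigma \) is
  a Borel cocycle, \( \preceq \) is Borel and is a total preorder on each orbit.

  (i) Let \( v \in A^{n}K \).  A segment from \( y \) to \( y + v \) meets finitely many of the
  balls used to define \( p_{n} \), and \( p_{n} \) fixes their boundaries.  By Lemma
  \ref{lem:collapse}, the path \( s \mapsto p_{n}(y + sv) \), \( 0 \le s \le 1 \), is continuous and
  piecewise affine.  Its velocity lies in \( A^{n+1}K \) inside the balls, and equals
  \( v \in A^{n+1}K \) outside.  As \( A^{n+1}K \) is a convex cone,
  \( \rho\bigl(p_{n}y, p_{n}(y+v)\bigr) \in A^{n+1}K \).  Starting from \( te_{1} \in K \), we see
  by induction that the \( n \)th term of \( \sigma(x, x + te_{1}) \) is in \( A^{n+1}K \).  So each
  term either vanishes or has positive first coordinate.

  (ii) It is enough to check that fibers of \( P_{n} \) are order intervals.  If
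  \( P_{n}x = P_{n}y \ne P_{n}z \) and \( z \in [x] \), then \( \sigma(x,z) \) and \( \sigma(y,z) \)
  agree from the \( n \)th term on, and that term is nonzero.  Thus \( z \) is strictly above both
  \( x \) and \( y \), or strictly below both.

  (iii) One has \( x \sim y \) if and only if \( P_{0}x = P_{0}y \), and \( P_{0}(c + r) = c \) for
  \( c \in \cD \), \( |r| \le 1 \).
\end{proof}

\section{Stretching One Coordinate}
\label{sec:stretch}

\begin{definition}
  Let \( 1 \le j \le d \).  A cross section \( \cD \) is \emph{separated in coordinate \( j \)} if
  \( |\rho_{j}(c,c')| \ge 1 \) whenever \( c, c' \in \cD \) are distinct points of the same orbit.
\end{definition}

\begin{proposition}
  \label{prop:stretch}
  Let \( \cD \) be a cross section of a free flow \( \R^{d} \acts X \), and let \( 1 \le j \le d \).
  There is another free flow on \( X \), for which \( \cD \) is separated in coordinate \( j \), and
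  such that the identity map is a \( C^{\infty} \) time change equivalence between the two flows.
\end{proposition}

\begin{proof}
  By symmetry we may take \( j = 1 \).  Passing to the flow \( (x,r) \mapsto x + \epsilon r \) for a
  small \( \epsilon > 0 \), we may also assume that Proposition \ref{prop:order} applies to
  \( \cD \).  Let \( \preceq \) be the preorder it provides.  By (ii) and (iii), each set
  \( \cD \cap [x] \) is linearly ordered, with finitely many elements between any two.  If
  \( c \in \cD \) has an immediate predecessor \( c^{-} \) in this order, give it the weight
  \( \omega(c) = 1 + |\rho_{1}(c^{-}, c)| \); otherwise let \( \omega(c) = 1 \).  For
  \( y \in [x] \) put
  \[ \kappa(x,y) = \sum_{c \in \cD \cap [x]} \omega(c)
    \bigl( \mathbf{1}_{c \preceq y} - \mathbf{1}_{c \preceq x} \bigr). \]
  Only points \( c \) between \( x \) and \( y \) contribute, so by (ii) finitely many \( c \)
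  account for all \( x, y \) in a given bounded set.  Thus \( \kappa \) is a well defined cocycle,
  Borel by (F1), and the functions \( k_{x}(r) = \kappa(x, x + r) \) are locally bounded.  By (i)
  they are non-decreasing in \( r_{1} \).

  Fix a \( C^{\infty} \)-function \( \beta \ge 0 \) of integral one supported in
  \( \{ |v| \le 1 \} \), and define a Borel cocycle \( \tau : \E_{X} \to \R \) by
  \[ \tau(x,y) = \rho_{1}(x,y) + \int \kappa(x + v, y + v) \beta(v)\, dv. \]
  By (iii), \( \kappa(c^{-} + v, c + v) = \omega(c) \) for \( |v| \le 1 \), and therefore
  \( \tau(c^{-}, c) = \rho_{1}(c^{-}, c) + \omega(c) \ge 1 \).  Summing over consecutive points, we
  get
  \begin{equation}
    \label{eq:separated}
    \tau(c,c') \ge 1 \qquad \textrm{for all } c \prec c' \textrm{ in } \cD \cap [x]. \tag{\dag}
  \end{equation}
  On the other hand,
  \[ \tau(x, x + r) = r_{1} + \int k_{x}(r + v) \beta(v)\, dv - \int k_{x}(v) \beta(v)\, dv. \]
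  The middle term is a mollification of \( k_{x} \), so it is \( C^{\infty} \) in \( r \) and
  non-decreasing in \( r_{1} \).  Hence \( \partial \tau(x, x + r) / \partial r_{1} \ge 1 \).  The
  map \( r \mapsto \bigl( \tau(x, x + r), r' \bigr) \) thus takes each horizontal line bijectively
  onto itself and has Jacobian at least one.  So it is an orientation preserving diffeomorphism of
  \( \R^{d} \).

  Let \( x \oplus s \) be the unique \( y \in [x] \) such that
  \( (\tau, \rho_{2}, \ldots, \rho_{d})(x,y) = s \).  By the cocycle identity, \( \oplus \) is a free
  action with the same orbits as the original one, and it is Borel because its graph is.  The
  previous paragraph shows that the identity is a \( C^{\infty} \) time change equivalence, and
  \eqref{eq:separated} says that \( \cD \) is separated in the first coordinate of the new flow.
\end{proof}

\section{Two Shears}
\label{sec:shears}

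We need a rule for interpolation.  Fix a \( C^{\infty} \)-function \( \theta : [0,1] \to [0,1] \)
which is \( 0 \) near \( 0 \) and \( 1 \) near \( 1 \).  Let \( S \subseteq \R \) be a non-empty set
whose points are at least one unit apart.  Given \( f : S \to \R^{m} \), define
\[ f(t) = f(s) + \theta\Bigl( \frac{t - s}{s^{+} - s} \Bigr) \bigl( f(s^{+}) - f(s) \bigr)
  \qquad \textrm{for } s \le t \le s^{+}, \]
whenever \( s < s^{+} \) are consecutive in \( S \).  If \( S \) has a least or a greatest element,
continue \( f \) beyond it as a constant.  The \emph{interpolation} \( f : \R \to \R^{m} \) is
\( C^{\infty} \), and the rule commutes with translations of \( \R \) and of \( \R^{m} \).

\begin{theorem}
  \label{thm:extension}
  Let \( \R^{d} \acts X_{i} \), \( i = 1,2 \), \( d \ge 2 \), be free Borel flows with cross sections
  \( \cD_{i} \subseteq X_{i} \).  Every orbit equivalence \( \zeta : \cD_{1} \to \cD_{2} \) extends
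  to a \( C^{\infty} \) time change equivalence \( \psi : X_{1} \to X_{2} \).
\end{theorem}

\begin{proof}
  By Proposition \ref{prop:stretch} we may assume that \( \cD_{1} \) is separated in the first
  coordinate and \( \cD_{2} \) in the second.  The map \( \zeta \) matches the orbits of \( X_{1} \)
  bijectively with those of \( X_{2} \).  Take a matched pair \( O_{1}, O_{2} \), and identify both
  with \( \R^{d} \) by choosing origins.  Let \( f : \R \to \R^{d-1} \) and \( g : \R \to \R \) be
  the interpolations of the data
  \[ f(c_{1}) = \zeta(c)' - c', \qquad g\bigl(\zeta(c)_{2}\bigr) = \zeta(c)_{1} - c_{1}, \]
  where \( c = (c_{1}, c') \) ranges over \( \cD_{1} \cap O_{1} \).  They are well defined by the
  two separation assumptions.  The shears
  \[ F(r) = \bigl( r_{1},\ r' + f(r_{1}) \bigr), \qquad G(r) = \bigl( r_{1} + g(r_{2}),\ r' \bigr) \]
  are diffeomorphisms of \( \R^{d} \) with Jacobian one.  We have
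  \( F(c) = \bigl(c_{1}, \zeta(c)'\bigr) \), and so \( G(F(c)) = \zeta(c) \).  Define
  \( \psi : O_{1} \to O_{2} \) to be \( G \circ F \).

  This map does not depend on the origins.  Indeed, another choice adds a vector \( a \) to the
  coordinates in \( O_{1} \) and a vector \( b \) to those in \( O_{2} \).  The new interpolations
  satisfy
  \[ \tilde{f}(t + a_{1}) = f(t) + b' - a', \qquad \tilde{g}(t + b_{2}) = g(t) + b_{1} - a_{1}. \]
  Hence \( \tilde{F}(r + a) = F(r) + (a_{1}, b') \) and
  \( \tilde{G}\bigl(r + (a_{1}, b')\bigr) = G(r) + b \), which gives
  \( \tilde{G}\tilde{F}(r + a) = GF(r) + b \), as required.

  We have defined a bijection \( \psi : X_{1} \to X_{2} \), and it remains to see that it is Borel.
  By (F1), the set \( \cD_{1} \cap [x] \) can be listed by Borel functions of \( x \).  To compute
  \( \psi(x) \), use the first point of the list and its image under \( \zeta \) as origins.  The
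  nodes and the values of both interpolations are then listed by Borel functions of \( x \) too.  The
  value of an interpolation at \( t \) is given by a fixed formula in terms of the nodes adjacent to
  \( t \), so it is a Borel function of \( (x,t) \).  Therefore \( \psi \) is Borel.
\end{proof}

Theorem \ref{thm:slutsky} follows, with \( Z_{i} = X_{i} \).  Since Theorem \ref{thm:extension} does
not require cocompactness, one can apply it to an arbitrary pair of non smooth flows without
comparing their invariant measures.

\begin{theorem}[K.~Slutsky \cite{S21}]
  \label{thm:all-equivalent}
  Any two non smooth free Borel flows \( \R^{d} \acts X_{1} \) and \( \R^{d} \acts X_{2} \),
  \( d \ge 2 \), are \( C^{\infty} \) time change equivalent.
\end{theorem}

\begin{proof}
  Pick cross sections \( \cD_{i} \subseteq X_{i} \), and let \( \E_{i} \) be the restriction of
  \( \E_{X_{i}} \) to \( \cD_{i} \).  It is non smooth, since \( \E_{X_{i}} \) reduces to it by (F1).
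  It is also hyperfinite: after rescaling the flow, the fibers of the maps \( P_{n} \) from the proof
  of Proposition \ref{prop:order} cut out on \( \cD_{i} \) an increasing sequence of finite Borel
  equivalence relations with union \( \E_{i} \).  By \cite[Theorem 7.1]{DJK}, any two non smooth
  hyperfinite Borel equivalence relations admit injective Borel reductions to each other.  Let
  \( \iota_{1} : \cD_{1} \to \cD_{2} \) and \( \iota_{2} : \cD_{2} \to \cD_{1} \) be such reductions.

  Now apply the Schr\"oder--Bernstein argument to equivalence classes.  With \( [\,\cdot\,]_{i} \)
  denoting \( \E_{i} \)-saturation, define Borel sets
  \[ B_{0} = \cD_{1} \setminus [\iota_{2}\cD_{2}]_{1}, \quad
    B_{n+1} = [\iota_{2}\iota_{1}B_{n}]_{1}, \quad B = \bigcup_{n} B_{n}, \quad
    B' = \cD_{2} \setminus [\iota_{1}B]_{2}. \]
  Then \( [\iota_{2}B']_{1} = \cD_{1} \setminus B \).  So the map that equals \( \iota_{1} \) on
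  \( B \) and \( \iota_{2}^{-1} \) on \( \iota_{2}B' \) is an orbit equivalence between the cross
  sections \( B \cup \iota_{2}B' \) and \( \iota_{1}B \cup B' \), and Theorem \ref{thm:extension}
  applies to it.
\end{proof}

\end{document}
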